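\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\on}{\text{ on }}
\newcommand{\dq}{/^{L}}
\DeclareMathOperator*{\colim}{colim}

\title{On the $K$-theory of the affine line over $F$-finite, $F$-smooth rings}
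\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that algebraic $K$-theory is homotopy invariant on every $\F_p$-algebra whose Frobenius is finite and flat. No noetherian, coherence or dimension hypothesis is imposed. In mixed characteristic we prove the same for $K$-theory with supports in $p$, for every ring which becomes perfectoid after extracting the $p$-power roots of finitely many elements. This includes the $p$-torsion free $F$-smooth algebras over perfectoid rings with $F$-finite special fibre, power series rings over perfectoid rings, and $A_{\inf}$. As an application, the formal and the rigid $p$-adic unit disk over such a ring have the same $K$-theory relative to the origin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to extend Quillen's theorem, that $K(A)\simeq K(A[t])$ for a regular noetherian ring $A$ \cite{quillen}, to a large class of the non-noetherian rings which occur in $p$-adic geometry. A ring is called \emph{$K$-regular} if $K(A)\to K(A[t_1,\dots,t_n])$ is an equivalence for all $n$. Quillen's argument needs an abelian category of finitely presented modules. It applies to valuation rings \cite{kelly-morrow,kst}, but not to rings which fail to be coherent. Antieau, Mathew and Morrow \cite{amm} went further by means of cdh descent. They treat smooth algebras over perfect rings and, with $p$-adic coefficients, smooth algebras over those perfectoid rings which live over a perfectoid valuation ring.

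Their theorem is the point of departure for the study of the $p$-adic unit disk by Elmanto and Riggenbach \cite{er}. That paper also works with a general substitute for regularity, the $F$-smoothness of Bhatt and Mathew \cite{bm}, and shows that it implies a Quillen--Lichtenbaum property for topological cyclic homology. It is natural to ask whether regularity in this sense also implies Quillen's theorem. The difficulty is that such a ring need not be of finite type over anything perfect. The simplest examples are $V[[t]]$ and $A_{\inf}=W(V)$ for a perfect, non-discrete valuation ring $V$. In general these are neither coherent nor of finite Krull dimension \cite{arnold,kedlaya,lang-ludwig}.

In characteristic $p$ our answer takes the form of Kunz's criterion for regularity \cite{kunz}.

\begin{theorem}\label{thm:charp}
Let $A$ be an $\F_p$-algebra whose Frobenius endomorphism is finite and flat. Then $A$ is $K$-regular.
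\end{theorem}

In general we say that $A$ is \emph{$K$-regular along $p$} if the map of $K$-theories with supports
\[
K(A\on p)\to K(A[t_1,\dots,t_n]\on p)
\]
is an equivalence for all $n$. For an $\F_p$-algebra this is $K$-regularity. For any ring it implies that
\[
K(A;\Z_p)\simeq K(A[t_1,\dots,t_n];\Z_p)\simeq KH(A;\Z_p),
\]
because the $NK$-groups of a $\Z[1/p]$-algebra are uniquely $p$-divisible \cite{weibel}.

\begin{theorem}\label{thm:fsmooth}
Let $A$ be an $F$-smooth algebra over a perfectoid ring which is either $p$-torsion free or killed by $p$. If the Frobenius of $A/p$ is finite, then $A$ is $K$-regular along $p$.
\end{theorem}

Both results follow from one statement, which does not require a perfectoid base.

\begin{definition}
A finite sequence $x_1,\dots,x_r$ in a ring $A$ is a system of \emph{perfectoid coordinates} if the derived $p$-completion of
\[
A_\infty:=A[y_1^{1/p^\infty},\dots,y_r^{1/p^\infty}]/(y_1-x_1,\dots,y_r-x_r)
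\]
is a perfectoid ring.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $A$ has a system of perfectoid coordinates, or that $A_\m$ has one for every maximal ideal $\m$ containing $p$. Then $A$ is $K$-regular along $p$.
\end{theorem}

This applies to $W(S)$ and to its ramified variants for every perfect ring $S$, and to $R[[t_1,\dots,t_r]]$ for a $p$-torsion free perfectoid ring $R$; see Example~\ref{ex}. In \S\ref{sec:disk} we deduce that, over a $p$-complete ring as in Theorem~\ref{thm:main},
\[
K(A\langle t\rangle,(t))\simeq K(A\langle t\rangle[1/p],(t))
\]
integrally. In particular the calculations of \cite{er} also compute the $K$-theory of the rigid unit disk. For other recent work on homotopy invariance beyond the noetherian setting, see \cite{bouis,kim}.

Let us say what is not proved. The finiteness of $r$ is used in an essential way, and we do not know whether Theorem~\ref{thm:fsmooth} holds without the finiteness of Frobenius. For $F$-smooth rings which are not algebras over a perfectoid ring, we obtain the result only when perfectoid coordinates are known to exist. We make no claim about the $K$-regularity of $A[1/p]$.

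\subsection{Methods}
We use neither trace methods nor cdh descent. The proof reduces to Quillen's theorem for rings of finite type over $\Z$ by means of two permanence properties of $K$-regularity.

The first (Lemma~\ref{lem:quotient}) says that $K$-regularity passes to the quotient by an ideal of the form $(g^{1/p^\infty})$. It comes from a Milnor square whose corner is a union of polynomial rings, together with the excision theorem of Land and Tamme \cite{land-tamme}. It already gives a short proof of the theorem of \cite{amm} that perfect rings are $K$-regular.

The second (Proposition~\ref{prop:graph}) replaces flat descent along $A\to A_\infty$, which is not available for $K$-theory. We show that the $NK$-groups of $A$ inject into those of $A[y^{1/p^\infty}]$ with supports on the graph $y=x$. The injection sends a class $\xi(t)$ to the residue of $\xi(t/(y-x))$. The use of the projective line here is in the tradition of Horrocks' theorem and of Quillen's solution of Serre's problem \cite{quillen-serre}. The gain is that $K$-theory with supports depends only on the formal neighbourhood of the graph, which is a regular thickening of a perfectoid ring. In Proposition~\ref{prop:thick} we build every such thickening from regular noetherian rings, using filtered colimits and quotients of the first kind.

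\subsection{Notation}
We fix a prime $p$. Rings are commutative, and $K$ denotes non-connective $K$-theory. Perfectoid rings are those of \cite[Definition 3.5]{bms}.
\begin{enumerate}
\item For elements $f=(f_1,\dots,f_n)$ of a (possibly animated) ring $B$, we write $B\dq f$ for the derived quotient. We write $\Perf(B\on f)$ for the category of perfect complexes supported on $V(f)$.
\item An \emph{$A$-linear category} is a small, idempotent complete, stable $\infty$-category $\C$ which is a module over $\Perf(A)$. For an $A$-algebra or a qcqs $A$-scheme $X$ we put $\C_X=\C\otimes_{\Perf(A)}\Perf(X)$. The symbols $\C[t]$ and $(\C\on f)$ are defined in the same way.
\item $NK(\C)$ is the fibre of the map $K(\C[t])\to K(\C)$ given by $t\mapsto0$. We call $\C$ \emph{$K$-regular} if $NK(\C[t_1,\dots,t_n])=0$ for all $n\geq0$. For $a\in A$ we write $[a]$ for the endomorphism of $NK(\C)$ induced by $t\mapsto at$.
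\end{enumerate}

\section{Some generalities on $NK$}

Recall that $K$-theory commutes with filtered colimits, so that $K$-regular categories are stable under filtered colimits. Moreover, for an $A$-linear category $\C$, the functor $K(\C\otimes_{\Perf(A)}-)$ is a localizing invariant of $A$-linear categories. It therefore has localization sequences and satisfies the projective bundle formula. We will use three further facts.

\begin{enumerate}
\item[(K1)] \emph{Formal gluing.} If $B\to B'$ induces an equivalence $B\dq f\simeq B'\dq f$, then $\Perf(B\on f)\simeq\Perf(B'\on f)$. Indeed, both categories are generated by the Koszul complex on $f$, and its endomorphism algebra is the same in both; compare \cite[Theorem 2.6.3]{tt}.
\item[(K2)] \emph{Excision} \cite[Corollary 1.4 and Remark 1.18]{land-tamme}. Let $B_0=B_1\times_{B_3}B_2$ be a homotopy pullback of $A$-algebras such that $B_1\otimes^L_{B_0}B_2\simeq B_3$. Then every localizing invariant of $A$-linear categories takes this square to a cartesian square.
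\item[(K3)] \emph{Quillen's theorem.} If $D$ is of finite type over $\Z$ and is regular at every point of $V(f)$, then $\Perf(D\on f)$ is $K$-regular. Indeed, $V(f)$ has a regular open neighbourhood $X$, and $K(D\on f)$ is the fibre of $K(X)\to K(X\smallsetminus V(f))$. The same holds after adjoining variables.
\end{enumerate}

For rings, the next lemma is due to Vorst \cite{vorst}, following Quillen's patching argument \cite{quillen-serre}. We include the proof since we need it for categories.

\begin{lemma}\label{lem:patch}
For an $A$-linear category $\C$, the map $NK_i(\C)\to\prod_\m NK_i(\C_{A_\m})$ is injective, where $\m$ runs through the maximal ideals of $A$.
\end{lemma}

\begin{proof}
Let $f\in A$. The colimit of $A[t]$ along $t\mapsto ft$ is the ring $\Lambda=A\oplus tA[1/f][t]$, and $A\dq f\simeq\Lambda\dq f$. By (K1) and the localization sequence, the cofibre of $K(\C)\to K(\C_\Lambda)$ does not change when we invert $f$. Hence
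\begin{equation}\label{eq:loc}
NK(\C_{A[1/f]})\simeq\colim\big(NK(\C)\xrightarrow{[f]}NK(\C)\xrightarrow{[f]}\cdots\big).
\end{equation}
Let $\xi$ lie in the kernel of the map in the statement, and put
\[
\mathfrak a=\{a\in A : \xi(u+at)=\xi(u)\text{ in }K_i(\C[u,t])\}.
\]
The substitutions $t\mapsto bt$ and $u\mapsto u+bt$ show that $\mathfrak a$ is an ideal. Given $\m$, there is $f\notin\m$ such that $\xi$ vanishes over $A[1/f]$. Then so does the class $\xi(u+t)-\xi(u)\in NK_i(\C[u])$. By \eqref{eq:loc} for $\C[u]$, a power of $f$ lies in $\mathfrak a$. Thus $1\in\mathfrak a$, and setting $u=0$ gives $\xi(t)=\xi(0)=0$.
\end{proof}

\section{Extracting $p$-power roots}

In this section we prove the two permanence properties described in the introduction. Both are stated for arbitrary linear categories, so that they can be iterated.

\subsection{Quotients by divisible elements}
Let $O=\Z[g^{1/p^\infty}]$, and let $\mathfrak p=(g^{1/p^\infty})$ be the kernel of the augmentation $O\to\Z$ sending every root of $g$ to $0$. The ideal $\mathfrak p$ is an increasing union of invertible ideals, so it is flat, and $\mathfrak p^2=\mathfrak p$.

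\begin{lemma}\label{lem:quotient}
If an $O$-linear category $\C$ is $K$-regular, then so is $\C_\Z=\C\otimes_{\Perf(O)}\Perf(\Z)$.
\end{lemma}

\begin{proof}
We may replace $\C$ by $\C[t_1,\dots,t_n]$, so it is enough to show that $NK(\C_\Z)=0$. Consider the Milnor square of $O$-algebras
\[
\begin{tikzcd}
\Lambda:=O\oplus\mathfrak pt\oplus\mathfrak pt^2\oplus\cdots \ar[r]\ar[d] & O[t]\ar[d]\\
\Z\ar[r] & \Z[t].
\end{tikzcd}
\]
Since $\mathfrak p$ is flat and idempotent, we have $\Lambda\otimes^L_O\Z=\Z$. Hence $O[t]\otimes^L_\Lambda\Z=O[t]\otimes^L_O\Z=\Z[t]$. By (K2), the functor $K(\C_{(-)})$ takes the square to a cartesian square.

On the other hand, $\Lambda$ is the increasing union of the subrings $O[g^{1/p^n}t]$, each of which is a polynomial ring over $O$. As $\C$ is $K$-regular, both $K(\C)\to K(\C_\Lambda)$ and $K(\C)\to K(\C[t])$ are equivalences. So the top arrow of the square induces an equivalence, and therefore the bottom arrow does.
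\end{proof}

\begin{corollary}\label{cor:perfect}
Let $S_0\to S$ be a surjection of perfect $\F_p$-algebras. Let $D$ be an animated $W(S_0)$-algebra, and let $f$ be a finite sequence in $D$ which contains $p$. If $\Perf(D\on f)$ is $K$-regular, then so is $\Perf(D\otimes^L_{W(S_0)}W(S)\on f)$.
\end{corollary}

\begin{proof}
Let $J$ be the kernel of $S_0\to S$; it is stable under taking $p$-th roots. For a finite subset $G\subset J$, the Teichm\"uller lifts of the roots of the elements of $G$ define a map $O^{\otimes G}\to W(S_0)$. Put $W_G=W(S_0)\otimes^L_{O^{\otimes G}}\Z$. Applying Lemma~\ref{lem:quotient} once for each element of $G$, we see that $\Perf(D\otimes^L_{W(S_0)}W_G\on f)$ is $K$-regular.

A derived tensor product of perfect rings is discrete \cite[Lemma 3.16]{bs}, so $W_G\dq p=S_0/(g^{1/p^\infty}:g\in G)$. Hence $\colim_GW_G\to W(S)$ is an equivalence modulo $p$. We conclude by passing to the colimit and using (K1).
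\end{proof}

\begin{remark}
The ideal $\mathfrak p$ cannot be replaced by an arbitrary idempotent ideal. An example of Gabber \cite{bhatt} gives a non-reduced quotient of a perfect ring whose cotangent complex vanishes. Such a ring is not $K$-regular. It also shows that flatness of the cotangent complex alone would not suffice in Theorem~\ref{thm:fsmooth}.
\end{remark}

\subsection{Descent from the graph}

\begin{proposition}\label{prop:graph}
Let $\C$ be an $A$-linear category and let $x\in A$. If the category
\[
\C'=\big(\C[y^{1/p^\infty}]\on y-x\big)
\]
is $K$-regular, then so is $\C$.
\end{proposition}

\begin{proof}
Again it is enough to show that $NK(\C)=0$. For a qcqs $A$-scheme $X$ write $N(X)=NK(\C_X)$, and similarly with supports. Fix $\xi\in NK_i(\C)$.

Let $z$ be the coordinate on $\A^1_A\subset\PP^1_A$. For a power $q$ of $p$, put $g_q=z^q-x$. As $g_q$ is monic, its zero locus $Z_q\subset\A^1_A$ is closed in $\PP^1_A$. On the complement $U_q=\PP^1_A\smallsetminus Z_q$, the function $1/g_q$ is regular, and it vanishes along the section $\infty$. We consider the classes
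\[
\eta_q=[1/g_q]\,\xi\in\pi_iN(U_q)
\]
and their boundaries $\partial\eta_q\in\pi_{i-1}N(\PP^1_A\on Z_q)=\pi_{i-1}N(\A^1_A\on Z_q)$.

The map $z\mapsto z^p$ pulls $g_q$ back to $g_{pq}$, and so it pulls $\partial\eta_q$ back to $\partial\eta_{pq}$. Taking $z=y^{1/q}$ at level $q$, we have
\[
\colim_qN(\A^1_A\on Z_q)=NK(\C')=0.
\]
Thus $\partial\eta_q=0$ for some $q$, and $\eta_q$ is the restriction of a class $\theta\in\pi_iN(\PP^1_A)$.

By the projective bundle formula, $\theta=\alpha+\beta\cdot([\mathcal O(1)]-1)$ with $\alpha,\beta\in NK_i(\C)$. Restricting to $\infty$ gives $\alpha=[0]\xi=0$. Since $\mathcal O(1)$ is trivial on $\A^1_A$, it follows that $\theta$ vanishes on $\A^1_A$. Therefore
\[
[1/g_q]\,\xi=0\quad\text{over }A[z,1/g_q].
\]
Now evaluate at $z=0$ over $A[1/x]$, and at $z=1$ over $A[1/(1-x)]$. In each case $g_q$ specializes to a unit, and units act by automorphisms. So $\xi$ vanishes over $A[1/x]$ and over $A[1/(1-x)]$. By Lemma~\ref{lem:patch}, $\xi=0$.
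\end{proof}

\section{$K$-regularity for $F$-smooth rings}

We now prove the theorems of the introduction. The steps are as follows.
\begin{enumerate}
\item We treat regular thickenings of perfectoid rings in Proposition~\ref{prop:thick}.
\item Descent from the graph then gives Theorem~\ref{thm:main}.
\item We construct perfectoid coordinates in Lemmas~\ref{lem:kunz} and~\ref{lem:cartier}, which gives Theorems~\ref{thm:charp} and~\ref{thm:fsmooth}.
\end{enumerate}

\subsection{The case of thickenings of perfectoid rings}
We recall the following from \cite[\S3.1--3.2, especially Remark 3.11]{bms}. If $R$ is perfectoid with tilt $S$, then Fontaine's map $\theta\colon W(S)\to R$ is surjective, and its kernel is generated by an element $[a]+pu$ with $a\in S$ and $u\in W(S)^\times$. Conversely, every element of $\ker\theta$ of this shape is a nonzerodivisor and generates $\ker\theta$. The ring $S$ is $a$-adically complete, with $S/a=R/p$.

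\begin{proposition}\label{prop:thick}
Let $s=(s_1,\dots,s_r)$ be a regular sequence in a ring $B$. Suppose that the derived $p$-completion $R$ of $B/(s)$ is perfectoid. Then $\Perf(B\on p,s)$ is $K$-regular.
\end{proposition}

\begin{proof}
\emph{Step 1: completion.} The ring $B/(s)^n$ is an iterated extension of finitely many copies of $B/(s)$, so its derived $p$-completion $B_n$ is discrete. Put $\widehat B=\lim_nB_n$. This ring is complete for a filtration whose associated graded ring is a polynomial ring over $R$ on the classes of the $s_j$. Hence $\widehat B\dq s=R$. By (K1) we may replace $B$ by $\widehat B$.

Let $S$ be the tilt of $R$. The cotangent complex of $W(S)$ over $\Z$ vanishes modulo $p$. So $\theta$ lifts compatibly through the nilpotent thickenings $B_n\to R$, and we obtain a map $W(S)\to\widehat B$.

\emph{Step 2: a model.} Write $s_0=p$. Since $S\to R/p$ is surjective, each $h\in\widehat B$ can be written as $[\gamma]+\sum_{j=0}^rs_jh_j$ with $\gamma\in S$ and $h_j\in\widehat B$. A generator $[a]+pu$ of $\ker\theta$ maps into $(s_1,\dots,s_r)\widehat B$. So $0$ has such an expression with $\gamma=a$ and $h_0=u$. Continuing recursively, we choose elements $\gamma_w\in S$ and $h_w\in\widehat B$, indexed by the finite words $w$ in the letters $0,\dots,r$, such that
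\[
h_w=[\gamma_w]+\sum_{j=0}^rs_jh_{wj},\qquad h_\varnothing=0,\quad\gamma_\varnothing=a,\quad h_0=u.
\]
The element $\gamma_0$ is a unit of $S$, because its image in $R/p$ is that of $u$.

Let $P=\Z[X_\gamma^{1/p^\infty}:\gamma\in S]$, and map it to $W(S)$ by $X_\gamma^{1/p^m}\mapsto[\gamma^{1/p^m}]$. Take variables $\sigma=(\sigma_1,\dots,\sigma_r)$ and $c_w$, write $\sigma_0=p$, and define
\[
\Lambda=P[\sigma][c_w : w\text{ a word}][c_0^{-1}]\Big/\Big(c_w-X_{\gamma_w}-\sum_{j=0}^r\sigma_jc_{wj}\Big),\qquad D=\Lambda\dq c_\varnothing.
\]
The relations express the variables of length $n$ in terms of those of length $n+1$. Hence
\[
\Lambda=\colim_{n\geq1}P[\sigma][c_w:|w|=n][c_0^{-1}].
\]
In particular $\Lambda$ is flat over $P[\sigma]$. Modulo $(p,\sigma)$ the transition maps send $c_w$ to $X_{\gamma_w}$, so that
\begin{equation}\label{eq:fibre}
\Lambda/(p,\sigma)=(P/p)[X_{\gamma_0}^{-1}].
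\end{equation}
The assignments $\sigma_j\mapsto s_j$ and $c_w\mapsto h_w$ define a map of $P$-algebras $D\to\widehat B$.

\emph{Step 3: the model is $K$-regular.} The ring $\Lambda$ is a filtered colimit of rings
\[
\Lambda_\alpha=\Z[X_\gamma^{1/p^m}:\gamma\in\Gamma][\sigma][c_w:|w|=n][c_0^{-1}],
\]
where $m,n\geq1$ and $\Gamma\subset S$ is a finite set containing the $\gamma_w$ with $|w|<n$. Each $\Lambda_\alpha$ is a domain, smooth over $\Z[\sigma]$, and in it
\[
c_\varnothing=X_a+pc_0+\sigma_1c_1+\dots+\sigma_rc_r\neq0.
\]
Consider a prime containing $p$, $\sigma$ and $c_\varnothing$, and let $\n$ be the maximal ideal of the corresponding local ring. Then $X_a\in\n$, so $X_a=(X_a^{1/p})^p\in\n^2$. The elements $p,\sigma_1,\dots,\sigma_r$ are linearly independent in $\n/\n^2$, and $c_0$ is a unit. Hence $c_\varnothing\notin\n^2$. This shows that $\Lambda_\alpha/c_\varnothing$ is regular along $V(p,\sigma)$. By (K3) and passage to the colimit, $\Perf(D\on p,\sigma)$ is $K$-regular.

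The ring $S_0=P/p$ is perfect and surjects onto $S$. The map $P\to W(S)$ factors through $P^\wedge_p=W(S_0)$. By (K1) we may base change $D$ along $P\to W(S_0)$. Corollary~\ref{cor:perfect} then shows that $\Perf(D'\on p,\sigma)$ is $K$-regular, where $D'=D\otimes^L_PW(S)$.

\emph{Step 4: comparison.} By (K1), it remains to prove that the map $D'\dq\sigma\to\widehat B\dq s=R$ is an equivalence after $p$-completion. We have $D'\dq\sigma=\Lambda'\dq c_\varnothing$, where $\Lambda'=(\Lambda/\sigma)\otimes_PW(S)$. This is a flat $W(S)$-algebra, and $\Lambda'/p=S$ by \eqref{eq:fibre}. So the $p$-completion of $\Lambda'$ is $W(S)$. Let $\rho\colon\Lambda'\to W(S)$ be the completion map. As $R$ is $p$-complete, the map $\Lambda'\to R$ is $\theta\circ\rho$.

The element $\rho(c_\varnothing)=[a]+p\rho(c_0)$ therefore lies in $\ker\theta$, and $\rho(c_0)$ is a unit. Hence $\rho(c_\varnothing)$ is a nonzerodivisor generating $\ker\theta$. So the $p$-completion $W(S)\dq\rho(c_\varnothing)$ of $D'\dq\sigma$ maps isomorphically to $R$.
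\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that $\C_0=\Perf(A\on p)$ is $K$-regular. This category becomes zero at the maximal ideals not containing $p$. By Lemma~\ref{lem:patch}, applied to each $\C_0[t_1,\dots,t_n]$, we may assume that $A$ itself has perfectoid coordinates $x_1,\dots,x_r$. Define $A$-linear categories
\[
\C_j=\big(\C_{j-1}[y_j^{1/p^\infty}]\on y_j-x_j\big),\qquad1\leq j\leq r.
\]
Then $\C_r=\Perf(B\on p,s)$, where $B=A[y_1^{1/p^\infty},\dots,y_r^{1/p^\infty}]$ and $s_j=y_j-x_j$. The sequence $s$ is regular, because $B$ is free over $A[y_1,\dots,y_r]=A[s_1,\dots,s_r]$. Also $B/(s)=A_\infty$. So $\C_r$ is $K$-regular by Proposition~\ref{prop:thick}. Applying Proposition~\ref{prop:graph} $r$ times, we find that $\C_0$ is $K$-regular.
\end{proof}

\subsection{Bootstrap to $F$-smooth rings}
In this subsection $(A,\varpi)$ is a pair of one of two kinds. Either $A$ is an $\F_p$-algebra and $\varpi=0$, or $A$ is $p$-torsion free and $\varpi^pA=pA$. Let $\varphi\colon A/\varpi\to A/p$ be the $p$-th power map. We call $x_1,\dots,x_r\in A$ a \emph{$p$-basis} if the monomials $x^\alpha$ with $0\leq\alpha_i<p$ form a basis of $A/p$ as a module over $A/\varpi$ via $\varphi$.

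A $p$-basis is a system of perfectoid coordinates. Indeed, the condition says that the $p$-th power map $(A/\varpi)[x_1^{1/p},\dots,x_r^{1/p}]\to A/p$ is bijective. Adjoining further roots on both sides, we see that the $p$-th power map $A_\infty/\varpi\to A_\infty/p$ is bijective. In the first case $A_\infty$ is then perfect. In the second it is $p$-torsion free, and its $p$-completion is perfectoid by \cite[Lemma 3.10]{bms}.

The next two lemmas are versions of familiar facts about noetherian rings. We check that they hold in our generality.

\begin{lemma}\label{lem:kunz}
A local $\F_p$-algebra $(A,\m,\kappa)$ whose Frobenius is finite and flat has a $p$-basis.
\end{lemma}

\begin{proof}
A finitely generated flat module over a local ring is free. So $A$ is free over itself via Frobenius, say of rank $N$. It follows that $[\kappa:\kappa^p]=p^b$ is finite, and that $A/\m^{[p^e]}$ has length $c^e$ for all $e$, where $c=N/p^b$.

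In particular $\m/\m^2$ is finite dimensional, so the ring $\operatorname{gr}_\m A$ is noetherian. Hence $\widehat A=\lim A/\m^k$ is a noetherian local ring, and its maximal ideal $\widehat\m$ satisfies $\widehat A/\widehat\m^k=A/\m^k$. Consequently $\widehat A/\widehat\m^{[p^e]}=A/\m^{[p^e]}$. The length of this ring lies between two positive multiples of $p^{ed}$, where $d=\dim\widehat A$. Thus $c=p^d$. By Kunz's theorem \cite[Theorem 3.3]{kunz}, this equality means that $\widehat A$ is regular. So $\dim_\kappa\m/\m^2=d$.

Let $x_1,\dots,x_{b+d}$ consist of lifts of a $p$-basis of $\kappa$ and of a basis of $\m/\m^2$. These elements generate $A/\m^{[p]}$ as an algebra over $\kappa^p$. By Nakayama's lemma the monomials $x^\alpha$ generate $A$ as a module via Frobenius. There are $p^{b+d}=N$ of them, so they form a basis.
\end{proof}

\begin{lemma}\label{lem:cartier}
Let $(A,\varpi)$ be as above, with $A$ local and $p$ in its maximal ideal. If $\varphi$ is finite and injective, and $\Omega^1_{A/p}$ is flat over $A/p$, then $A$ has a $p$-basis.
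\end{lemma}

\begin{proof}
Write $\bar A=A/p$, and let $\bar A^p\cong A/\varpi$ be the image of $\varphi$. The module $\Omega^1_{\bar A}=\Omega^1_{\bar A/\bar A^p}$ is finitely generated and flat, so it is free. Choose a basis of the form $dx_1,\dots,dx_r$.

Put $A'=\bar A^p[x_1,\dots,x_r]\subset\bar A$. The kernel of $\bar A\otimes_{A'}\bar A\to\bar A$ is generated by finitely many elements whose $p$-th power is zero. It is idempotent, because $\Omega^1_{\bar A/A'}=0$. So it vanishes. Thus $A'\to\bar A$ is a finite epimorphism of rings, and hence is surjective. This shows that the monomials $x^\alpha$ generate $\bar A$ over $\bar A^p$.

Let $\partial_i$ be the derivations dual to the $dx_i$; they are $\bar A^p$-linear. Suppose there is a nontrivial linear relation among the monomials, and let $x^\alpha$ be a monomial of maximal total degree occurring in it. Applying $\partial^\alpha$ shows that $\alpha!$ kills its coefficient. Since $\alpha!$ is a unit, this is a contradiction.
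\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
The hypothesis passes to the local rings of $A$. We conclude by Lemma~\ref{lem:kunz} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fsmooth}]
We use the following criterion of Bhatt and Mathew \cite[Proposition 4.12]{bm}. A $p$-quasisyntomic algebra $A$ over a perfectoid ring $R$ is $F$-smooth if and only if two conditions hold: $L_{A/R}$ is $p$-completely flat, and the $p$-completed derived de Rham cohomology of $A$ over $R$ is Hodge complete.

If $A$ is killed by $p$, take $R=\F_p$ and $\varpi=0$. If $A$ is $p$-torsion free, replace the given perfectoid base by its maximal $p$-torsion free quotient $R$, which is again perfectoid \cite[\S2.1.3]{cs}. Choose $\varpi\in R$ with $\varpi^pR=pR$; then Frobenius identifies $R/\varpi$ with $R/p$ \cite[Lemmas 3.9 and 3.10]{bms}. In both cases
\[
A\otimes^L_RR/p=A/p,\qquad A/p\otimes^L_{R/p,\mathrm{Frob}}R/p=A/\varpi.
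\]
So the cotangent complex of $A/p$ over $R/p$ is a flat module. It equals $\Omega^1_{A/p}$, since every element of $R/p$ is a $p$-th power.

Consider the derived de Rham cohomology of $A/p$ over $R/p$. The $i$-th graded piece of its conjugate filtration is a flat $A/\varpi$-module placed in cohomological degree $i$. Hence its $H^0$ is $A/\varpi$. Its Hodge completion is the ordinary de Rham complex, whose $H^0$ is a subring of $A/p$. The comparison map induces $\varphi$ on $H^0$, so $\varphi$ is injective. It is finite by assumption. Therefore Lemma~\ref{lem:cartier} applies to $A_\m$ for every maximal ideal $\m\ni p$, and we conclude by Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex}
The following rings satisfy the hypothesis of Theorem~\ref{thm:main}.
\begin{enumerate}
\item The ring $R[[t_1,\dots,t_r]]$, where $R$ is perfect or is $p$-torsion free and perfectoid. The $t_i$ form a $p$-basis. In characteristic $p$ the same is true of its localizations, such as the ring of bounded functions on the open unit disk over a perfectoid field. These rings are therefore $K$-regular.
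\item Any product or ultraproduct of $\F_p$-algebras, each of which has a $p$-basis with $r$ elements, for a fixed $r$.
\item Any $p$-torsion free ring $A$ such that $A/p$ has a finite $p$-basis $x_1,\dots,x_r$. Indeed, $p,x_1,\dots,x_r$ are perfectoid coordinates by \cite[Lemma 3.10]{bms}, since $A_\infty/p=(A/p)_{\mathrm{perf}}[y^{1/p^\infty}]/(y)$. This covers $W(S)$ and $W(S)[[t_1,\dots,t_r]]$ for every perfect ring $S$.
\item The ramified Witt vectors $W(S)\otimes_{\Z_p}\mathcal O_E$, where $S$ is perfect and $E/\mathbb Q_p$ is finite. By the same lemma, a uniformizer of $E$ is a perfectoid coordinate.
\item The $p$-completion of a smooth algebra over a perfectoid ring. Local \'etale coordinates are perfectoid coordinates, because $p$-completed ind-\'etale algebras over a perfectoid ring are perfectoid \cite[Corollary 2.1.6]{cs}.
\end{enumerate}
\end{example}

\section{Application: the formal and the rigid unit disk}\label{sec:disk}

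We finish by returning to the unit disk. For a $p$-complete ring $A$ with bounded $p$-power torsion, write $A\langle t_1,\dots,t_n\rangle$ for the $p$-completion of the polynomial ring. Although the $K$-theory of this ring differs from that of $A$, the difference turns out to be entirely visible on the generic fibre.

\begin{theorem}\label{thm:disk}
Let $A$ be a $p$-complete ring with bounded $p$-power torsion which satisfies the hypothesis of Theorem~\ref{thm:main}. Then for every $n$ the square
\[
\begin{tikzcd}
K(A)\ar[r]\ar[d] & K(A\langle t_1,\dots,t_n\rangle)\ar[d]\\
K(A[1/p])\ar[r] & K(A\langle t_1,\dots,t_n\rangle[1/p])
\end{tikzcd}
\]
is cartesian. In particular $K(A\langle t\rangle,(t))\simeq K(A\langle t\rangle[1/p],(t))$.
\end{theorem}

\begin{proof}
The map $A[t_1,\dots,t_n]\to A\langle t_1,\dots,t_n\rangle$ is an equivalence after derived reduction modulo $p$. By (K1), the map on vertical fibres is therefore
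\[
K(A\on p)\to K(A[t_1,\dots,t_n]\on p).
\]
This is an equivalence by Theorem~\ref{thm:main}. For the last statement take $n=1$. The horizontal maps are split by $t\mapsto0$, so their cofibres are the two relative $K$-theory spectra.
\end{proof}

By Example~\ref{ex}(5), this applies when $A$ is the $p$-completion of a smooth algebra over a perfectoid ring. The Quillen--Lichtenbaum estimate for $K(A\langle t\rangle,(t);\Z_p)$ in \cite[Theorem 1.1]{er}, and the calculation for curves in \cite[Theorem 1.2]{er}, therefore hold without change for the rigid disk $A\langle t\rangle[1/p]$.

\end{document}
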